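\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\GG}{\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Non-geometric distance-regular graphs of diameter at least $3$ with smallest eigenvalue at least $-m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a non-geometric distance-regular graph of diameter at least $3$ with smallest eigenvalue at least $-m$ has valency $O(m^4)$, uniformly in the diameter. We also show that its valency is at most $(1+o(1))c_2m^2$ as $c_2\to\infty$, which is asymptotically sharp for every diameter. For $m=3$ we rule out the one undecided intersection array in the classification of Koolen, Yu, Liang, Choi and Markowsky.
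\end{abstract}

\section{Introduction}

A distance-regular graph whose valency is large compared with its smallest eigenvalue tends to be geometric. For strongly regular graphs this goes back to Bruck, Bose and Neumaier (see \cite{KLMP}). For diameter $D\geq3$, Koolen and Bang \cite{KB} extended a result of Godsil on antipodal covers by showing that only finitely many non-geometric distance-regular graphs with $c_2\geq2$ have smallest eigenvalue at least $-m$. For integral $m\geq2$ their argument bounds the valency by $k<D^2(2m^4)^{2D+4}$. Koolen, Yu, Liang, Choi and Markowsky \cite[Theorem 1.1]{KYLCM} made the case $m=3$ explicit. They obtained nineteen intersection arrays, all with $k\leq27$, and left the existence of a graph undecided for one of them.

Our main result treats all $m$.

\begin{thm}\label{main}
There is an absolute constant $C_0$ such that every non-geometric distance-regular graph with diameter at least $3$ and smallest eigenvalue at least $-m$ has valency $k\leq C_0m^4$.
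\end{thm}

When $c_2$ is taken into account, we can determine the best leading constant.

\begin{thm}\label{sharp}
Let $\GG$ be a non-geometric distance-regular graph with diameter $D\geq3$, valency $k$ and smallest eigenvalue at least $-m$. Then the following hold:
\begin{enumerate}[(a)]
\item $k<(\frac83c_2+2)m^2$;
\item for every $\varepsilon>0$ there is a number $c(\varepsilon)$, depending only on $\varepsilon$, such that $k\leq(1+\varepsilon)c_2m^2$ whenever $c_2\geq c(\varepsilon)$.
\end{enumerate}
For no fixed $D\geq3$ can the factor $1+\varepsilon$ be replaced by a constant smaller than $1$.
\end{thm}

For $m=3$ we show that the undecided array $\{18,12,1;1,2,18\}$ does not occur, so that the list of \cite{KYLCM} becomes exact.

\begin{thm}\label{three}
The intersection arrays of the non-geometric distance-regular graphs with valency at least $3$, diameter at least $3$ and smallest eigenvalue at least $-3$ are precisely the following:
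{\small
\[
\begin{array}{lll}
\{4,3,3;1,1,2\},&\{5,2,1;1,2,5\},&\{5,4,2;1,1,4\},\\
\{6,5,1;1,1,6\},&\{6,5,2;1,1,3\},&\{7,4,1;1,2,7\},\\
\{8,6,1;1,1,8\},&\{9,6,1;1,2,9\},&\{9,6,3;1,2,3\},\\
\{10,6,4;1,2,5\},&\{15,6,1;1,6,15\},&\{15,10,1;1,2,15\},\\
\{21,10,3;1,6,15\},&\{27,10,1;1,10,27\},&\{3,2,1,1,1;1,1,1,2,3\},\\
\{3,2,2,1;1,1,1,2\},&\{5,4,1,1;1,1,4,5\},&\{3,2,2,2,1,1,1;1,1,1,1,1,1,3\}.
\end{array}
\]}
\end{thm}

{\bf Remark:} We do not compute $C_0$, and we do not know whether the exponent $4$ is optimal. The twisted Grassmann graphs of diameter $3$ show that it cannot be lowered below $3$ (see Section \ref{sec:proof}). Moreover, any improvement in order of magnitude would settle a well-known problem on equiangular lines. A set of $d(d+1)/2$ equiangular lines in $\mathbb R^d$, $d>3$, gives a Taylor graph with smallest eigenvalue $-m$, where $m^2=d+2$, $k=m^2(m^2-3)/2$ and $c_2=(k/m+1)(m-1)/2>m^2$. This graph is non-geometric, because a geometric graph has $c_2\leq m^2$. For $d=7$ it is the Gosset graph. Thus a bound $k=o(m^4)$ would imply that such sets of lines exist in only finitely many dimensions, which to our knowledge is open.

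{\bf Remark:} The constant $\frac83$ comes from Metsch's clique theorem \cite{Metsch}. Koolen, Lv, Markowsky and Park \cite{KLMP} proved a counterpart of Theorem \ref{sharp}(a) for strongly regular graphs, and Alderson \cite{Ald} recently replaced $\frac83$ by $1+o(1)$ for pseudo net-graphs. The exclusion of $\{18,12,1;1,2,18\}$ only combines an argument of Brouwer and Neumaier \cite{BN} with a theorem of Dixmier and Zara, and it may have been noticed before in work on covers of complete graphs.

The proof of Theorem \ref{main} uses tensor powers of Euclidean representations. This is the method behind the absolute bound. Related uses of it are Balla's projections in the Frobenius inner product \cite{Balla} and the bound of Bondarenko, Prymak and Radchenko \cite{BPR} on the number of $4$-cliques in a strongly regular graph.

Sections \ref{sec:comb} and \ref{sec:lin} contain preliminaries, and Section \ref{sec:geo} gives a criterion for a graph to be geometric. In Section \ref{sec:c2} we show that if $c_2$ is much larger than $m^2$, then the second eigenvalue is almost determined by $k$, $a_1$ and $c_2$. Sections \ref{sec:small} and \ref{sec:large} treat the two resulting cases of Theorem \ref{main}. Section \ref{sec:cliques} contains the counting argument for Theorem \ref{sharp}(b), and Section \ref{sec:array} deals with the undecided array. The theorems are deduced in Section \ref{sec:proof}.

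\section{Combinatorial preliminaries}\label{sec:comb}

We follow the notation of \cite{BCN}. Throughout, $\GG$ is a distance-regular graph with $v$ vertices, diameter $D\geq3$, intersection numbers $a_i,b_i,c_i$ and eigenvalues $k=\theta_0>\dots>\theta_D$. The set of vertices at distance $i$ from $x$ is $\GG_i(x)$, its size is $k_i$, and the \emph{local graph} $\Delta(x)$ is the graph induced on $\GG_1(x)$. Since our bounds increase with $m$, we may and do put
\[
m=-\theta_D,\qquad\text{and we write}\qquad a=a_1+1.
\]
A clique has at most $1+k/m$ vertices, and is a \emph{Delsarte clique} if equality holds. The graph is \emph{geometric} if some set of Delsarte cliques contains every edge exactly once.

Recall that the $b_i$ are non-increasing, the $c_i$ are non-decreasing, and $b_i\geq c_j$ if $i+j\leq D$. The closed neighborhoods of two non-adjacent vertices of a local graph show that $2a-c_2+1\leq k$. As $k=a+b_1$ and $c_2\leq b_1$, it follows that
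\begin{equation}\label{basic}
a-c_2<k/2,\qquad b_1>k/3.
\end{equation}

\begin{lem}\label{clique}
\begin{enumerate}[(i)]
\item A vertex outside a maximal clique has at most $c_2$ neighbors in it. Hence two maximal cliques share at most $c_2$ vertices. The cliques on a given edge cover $a+1$ vertices.
\item A set of $u>2c_2+4$ vertices with at most $u^2/16$ ordered pairs of distinct non-adjacent vertices contains a clique with at least $3u/4$ vertices.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), the outside vertex has a non-neighbor in the clique, and an edge lies in $a-1$ triangles. For (ii), at most $u/4$ vertices have more than $u/4$ non-neighbors in the set. Any two of the others have at least $u/2-2>c_2$ common neighbors, and so are adjacent.
\end{proof}

\begin{prop}[{\cite[Result 2.1]{Metsch}}]\label{metsch}
Let $\sigma$ be a positive integer such that $a>(2\sigma-1)(c_2-1)$ and $k<(\sigma+1)\bigl(a-\frac{\sigma}{2}(c_2-1)\bigr)$. Then every edge lies in a unique maximal clique with at least $a+1-(\sigma-1)(c_2-1)$ vertices.
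\end{prop}

Several arguments concern sequences of graphs. There, assertions are meant for all sufficiently late terms, and $X\sim Y$ means $X/Y\to1$. The symbols $O$, $o$ and $\Omega$ are uniform over the vertices, cliques and vectors belonging to a term of the sequence.

\section{Linear algebraic preliminaries}\label{sec:lin}

Let $A_i$ be the distance-$i$ matrix, $A=A_1$, and $J$ the all-ones matrix. Let $E_j$ be the orthogonal projection onto the $\theta_j$-eigenspace and $f_j$ its rank. We write $\|\cdot\|$ for the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|_{\rm op}$ for the operator norm.

\begin{lem}[{\cite[4.4.3, 4.4.4, 4.4.8 and 5.3.2]{BCN}}]\label{known}
Suppose that $k\geq3$. Every eigenvalue of a local graph is at least $-1-b_1/(\theta_1+1)$. Moreover, $f_j\geq k$ for $2\leq j\leq D-1$, and $k\leq(f_1-1)(f_1+2)/2$.
\end{lem}

Define positive real numbers $r$ and $s$ by
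\[
\nu(X):=k-c_2+(a_1-c_2)X-X^2=(r-X)(X+s).
\]
Thus $rs=k-c_2$, $r-s=a_1-c_2$ and $(r+1)(s-1)=b_1$. From $A^2=kI+a_1A+c_2A_2$ we get
\begin{equation}\label{nuA}
\nu(A)=c_2(A_3+\dots+A_D-J).
\end{equation}

The numbers $\theta_1,\dots,\theta_D$ are the eigenvalues of the tridiagonal matrix $R$ whose $i$-th row, $1\leq i\leq D$, has entries $c_{i-1}$, $k-b_{i-1}-c_i$, $b_i$ (see \cite[p.~130]{BCN}). If $(u_i)$ is the standard sequence of $\theta_1$, then $(u_{i-1}-u_i)$ is a $\theta_1$-eigenvector of $R$. By the Perron--Frobenius theorem,
\begin{equation}\label{decr}
1=u_0>u_1=\theta_1/k>u_2>\dots>u_D.
\end{equation}

\begin{lem}\label{tri}
\begin{enumerate}[(i)]
\item $r<\theta_1$ and $1<s<m$.
\item $k<(a^2/k+2)m^2$. If $k\geq3m$, then $r\geq k/(3m)$.
\item $-m\leq k-b_2-c_3\leq\theta_1$ and $b_2c_2\leq(\theta_1-a+c_2)(a-c_2+m)$.
\item If $D=3$, then $-\nu(\theta_1)\geq b_2c_2(\theta_1+1)/(\theta_1+m)$.
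\end{enumerate}
\end{lem}
\begin{proof}
The matrix $R$ is similar to the symmetric tridiagonal matrix $\tilde R$ with the same diagonal and off-diagonal entries $\sqrt{b_ic_i}$. The leading $2\times2$ submatrix has characteristic polynomial $-\nu$. Strict interlacing and $(r+1)(s-1)=b_1$ give (i).

Next, $k-c_2=rs\leq m(a_1-c_2+m)$, so $a>k/m-m$. If $k>m^2$, then squaring gives the first inequality in (ii), and otherwise it is trivial. Adding $c_2\leq b_1$ to $c_2=a_1+s-r<a+m$ gives $2c_2<k+m$. Hence $r\geq(k-c_2)/m\geq(k-m)/(2m)$, and (ii) follows.

In (iii), the number $k-b_2-c_3$ is a diagonal entry of $\tilde R$. The second inequality follows from the $(2,2)$-entry of the positive semidefinite matrix $(\theta_1I-\tilde R)(\tilde R+mI)$. Finally, for $D=3$ the equation $\det(\theta_1I-R)=0$ reads
\[
-\nu(\theta_1)\bigl(\theta_1-(k-b_2-c_3)\bigr)=b_2c_2(\theta_1+1),
\]
so (iv) follows from (iii).
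\end{proof}

Let vectors $\hat x$, indexed by the vertices, have Gram matrix $g$. The matrices $\hat x\hat x^\top$ then have Gram matrix $H=g\circ g$, the entrywise square. For a symmetric $v\times v$ matrix $F$ put
\[
P(F)=\sum_{y,z}F_{yz}\,\hat y\otimes\hat y\otimes\hat z\otimes\hat z,
\]
and let $P(F)'$ be obtained by interchanging the two middle factors. Note that $P(I)$ is invariant under all permutations of the four factors.

\begin{lem}\label{tensor}
If $g\preceq A+mI$, then $H\preceq A+m^2I$. For every $g$ we have
\[
\|P(F)\|^2=\tr(FHFH),\qquad
\ip{P(F)}{P(F)'}=\sum_{y,z,y',z'}F_{yz}F_{y'z'}\,g_{yy'}g_{yz'}g_{zy'}g_{zz'}.
\]
\end{lem}
\begin{proof}
Put $G=A+mI$. Then $A+m^2I-H=(G-g)\circ(G+g)$, which is positive semidefinite by the Schur product theorem. The two identities follow by expanding.
\end{proof}

\section{A criterion for being geometric}\label{sec:geo}

The following lemma adapts to arbitrary diameter the rank arguments used for strongly regular graphs in \cite[Section 3]{KLMP} and \cite[Appendix B]{DGMN}.

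\begin{lem}\label{lines}
Let $\mathcal L$ be a set of cliques containing every edge exactly once. If every member of $\mathcal L$ has at least $1+\sqrt{2k}$ vertices, then $\GG$ is geometric.
\end{lem}
\begin{proof}
Let $t_x$ be the number of members of $\mathcal L$ on the vertex $x$. Then $t_x\leq\sqrt{k/2}$, so a non-empty subfamily with union $X$ has fewer than $|X|/2$ members. Also $t_x\geq m$, with equality only if all members on $x$ are Delsarte cliques. If $L$ is the vertex-clique incidence matrix, then
\begin{equation}\label{inc}
LL^\top=A+mI+\operatorname{diag}(t_x-m)\succeq A+mI\succeq0.
\end{equation}
Hence $f_D\geq v-|\mathcal L|>v/2$, and so all diagonal entries of $E_D$ exceed $1/2$.

Suppose that the family $\mathcal L'$ of non-Delsarte members is non-empty, and let $X$ be its union. The characteristic vector $\chi_K$ of a clique $K$ satisfies
\[
\|E_D\chi_K\|^2=\frac{f_D}{v}|K|\Bigl(1-(|K|-1)\frac mk\Bigr),
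\]
which is zero for a Delsarte clique. Multiplying \eqref{inc} by $E_D$, we see that $t_x-m$ times column $x$ of $E_D$ lies in the span of the vectors $E_D\chi_K$, $K\in\mathcal L'$. As $t_x>m$ for $x\in X$, the principal submatrix of $E_D$ on $X$ has rank at most $|\mathcal L'|<|X|/2$. But its eigenvalues lie in $[0,1]$ and its trace exceeds $|X|/2$, a contradiction.
\end{proof}

\begin{prop}\label{eightthirds}
If $\GG$ is non-geometric, then $a^2<\frac83c_2k$ and $k<(\frac83c_2+2)m^2$.
\end{prop}
\begin{proof}
Suppose that $a^2\geq\frac83c_2k$, and put $\sigma=\lfloor4k/(3a)\rfloor\geq1$. Then $a\geq2\sigma c_2$, and
\[
(\sigma+1)\Bigl(a-\frac\sigma2(c_2-1)\Bigr)>\frac{4k}{3a}\cdot\frac{3a}{4}=k.
\]
So Proposition \ref{metsch} applies. Since
\[
a-(\sigma-1)(c_2-1)\geq\frac{a(c_2+1)}{2c_2}\geq\frac a{\sqrt{c_2}}>\sqrt{2k},
\]
the graph is geometric by Lemma \ref{lines}. This proves the first inequality, and the second follows by Lemma \ref{tri}(ii).
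\end{proof}

\section{Bound for $c_2$}\label{sec:c2}

Theorem \ref{main} would now follow from a bound $c_2=O(m^2)$. Such a bound holds unless $\theta_1$ is close to $r$.

\begin{prop}\label{c2bound}
Let $\xi=(\theta_1-r)/(\theta_1+1)$. If $k\geq12m^2$, then $c_2\xi^2\leq972m^2$.
\end{prop}
\begin{proof}
Take vectors $\hat y$ with Gram matrix $A+mI$, and fix a vertex $x$. Let $h_1,\dots,h_{k-1}$ be orthonormal eigenvectors of $\Delta(x)$ orthogonal to the all-ones vector, with eigenvalues $\eta_i$. By Lemma \ref{known},
\[
\eta_i+m>\eta_i+s\geq\frac{b_1}{r+1}-\frac{b_1}{\theta_1+1}=\frac{b_1\xi}{r+1}>0.
\]
As $\sum_i(\eta_i+m)\leq km$, the set $\mathcal I=\{i:\eta_i\leq2m\}$ has at least $k-1-k/3\geq k/2$ elements. Lemma \ref{tri}(ii) gives $r\geq4m$. So for $i\in\mathcal I$ we have $r-\eta_i\geq r/2$, and hence $\nu(\eta_i)\geq b_1\xi/3$.

Extend $h_i$ by zero to all vertices. Then $\|Ah_i\|^2=k+a_1\eta_i-c_2(1+\eta_i)$. The vector $Ah_i$ vanishes at $x$ and equals $\eta_ih_i$ on $\GG_1(x)$, so its restriction to $\GG_2(x)$ has squared norm $\nu(\eta_i)$. The vectors $w_i=(\eta_i+m)^{-1/2}\sum_yh_i(y)\hat y$ are orthonormal, and we obtain
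\[
\sum_{z\in\GG_2(x)}\ip{w_i}{\hat z}^2=\frac{\nu(\eta_i)}{\eta_i+m}\geq\frac{b_1\xi}{9m}\qquad(i\in\mathcal I).
\]
Put $S=\sum_{i\in\mathcal I}w_iw_i^\top$ and $U=\sum_{z\in\GG_2(x)}\hat z\hat z^\top$. Then
\[
\ip SU\geq\frac{|\mathcal I|b_1\xi}{9m},\qquad\|S\|^2=|\mathcal I|,\qquad\|U\|^2=k_2(m^2+a_2)\leq\frac{2k^2b_1}{c_2}.
\]
By the Cauchy--Schwarz inequality and \eqref{basic}, $c_2\xi^2\leq162m^2k^2/(|\mathcal I|b_1)\leq972m^2$.
\end{proof}

Call a sequence of non-geometric distance-regular graphs of diameter at least $3$ \emph{exceptional} if $k/m^4\to\infty$. Theorem \ref{main} says that there is no such sequence.

\begin{lem}\label{param}
Along an exceptional sequence the following hold:
\begin{enumerate}[(i)]
\item $m^2=o(c_2)$, $k/r=O(m)$ and $m^3=o(r)$;
\item $\theta_1\sim r\sim a-c_2$ and $b_2c_2=o(r^2)$;
\item $c_3\geq k/3$ and $v=O(k^2/c_2)$;
\item $\sum_{j\geq1}f_j\nu(\theta_j)^2\leq6vkb_2c_2=o(vkr^2)$.
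\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from Proposition \ref{eightthirds} and Lemma \ref{tri}(ii). Proposition \ref{c2bound} now gives $\xi\to0$, so $\theta_1\sim r$. Also $r-(a-c_2)=s-1=o(r)$. Together with Lemma \ref{tri}(iii) this proves (ii).

Since $r^2=O(a^2)=O(c_2k)$, we have $b_2=o(k)$. By (ii) and \eqref{basic}, $c_3\geq k-b_2-\theta_1\geq k/3$. Therefore $k_{i+1}/k_i\leq b_2/c_3=o(1)$ for $i\geq2$. As $k_2\leq k^2/c_2$, we get
\[
k_3+\dots+k_D\leq2k_2b_2/c_3\leq6kb_2/c_2,
\]
and (iii) follows. By \eqref{nuA}, the sum in (iv) is at most $c_2^2\|A_3+\dots+A_D\|^2=c_2^2v(k_3+\dots+k_D)$.
\end{proof}

\section{The graphs with $c_2$ much smaller than $a_1$}\label{sec:small}

In this case we show that almost every edge lies in a large clique.

\begin{prop}\label{case1}
There is no exceptional sequence with $c_2=o(a)$.
\end{prop}
\begin{proof}
Suppose otherwise. Then $r\sim a$, and $\gamma:=k/v\leq c_2/b_1\leq3c_2/k=o(1)$. We apply Lemma \ref{tensor} with $g=A+mI$, $H=A+m^2I$ and $F=A-\gamma J$. We have $\|P(I)\|^2=v(k+m^4)\sim vk$, and
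\begin{align*}
\|P(F)-rP(I)\|^2&=r^2(k+m^2)^2+\sum_{j\geq1}f_j(\theta_j-r)^2(\theta_j+m^2)^2\\
&\leq4r^2k^2+2\sum_{j\geq1}f_j\nu(\theta_j)^2+2m^4v(k+r^2)=o(vkr^2).
\end{align*}
Here we used $(\theta_j+m^2)^2\leq2(\theta_j+s)^2+2m^4$, Lemma \ref{param} and $k\leq r^2$. Since $P(I)'=P(I)$, it follows that
\begin{equation}\label{K4}
\ip{P(F)}{P(F)'}\sim vka^2.
\end{equation}

We now bound the same inner product from above. The entries of $g$ are non-negative, and $F_{yz}F_{y'z'}\leq A_{yz}A_{y'z'}+\gamma^2$. Since $g^2=(k+m^2)I+(a_1+2m)A+c_2A_2$, the term $\gamma^2$ contributes
\[
\gamma^2\tr g^4=O\bigl(\gamma^2v(ka^2+k^2c_2)\bigr)=o(vka^2)+O(vc_2^3)=o(vka^2).
\]
The term $A_{yz}A_{y'z'}$ contributes the number of ordered $4$-cliques, together with $O(vkam)=o(vka^2)$ from quadruples with a repeated vertex. By \eqref{K4}, there are at least $(1-o(1))vka^2$ ordered $4$-cliques.

Thus the $a-1$ common neighbors of an edge contain, on average, $o(a^2)$ non-adjacent pairs. Call a maximal clique with at least $3a/4$ vertices a \emph{line}. By Lemma \ref{clique}(ii), all but $o(vk)$ edges lie on a line. By Lemma \ref{clique}(i), two lines cannot share an edge, so a vertex lies on $O(k/a)=O(m)$ lines.

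There are $vkb_1$ ordered induced paths of length $2$, and each edge lies in $4b_1$ of them. Hence almost all of these paths have both edges on lines. So some vertices $x,y$ at distance $2$ are joined by at least $c_2/2$ such paths. The middle vertex of such a path is determined by a line on $x$ and a line on $y$. Therefore $c_2=O(m^2)$, contrary to Lemma \ref{param}(i).
\end{proof}

\section{The graphs with $c_2$ comparable to $a_1$}\label{sec:large}

Throughout this section we consider an exceptional sequence with $a=O(c_2)$. Lemma \ref{clique}(ii) is now of no use, and we work instead with a multiplication on the $\theta_1$-eigenspace. Write $\theta=\theta_1$ and $N=k/\theta$. Note that $\theta=O(c_2)$ and $N=O(m)$.

\begin{lem}\label{dense}
We have $D=3$, $k=o(v)$, $N\to\infty$, $\theta_2=o(\theta)$ and $|\theta_2+s|=O(m\sqrt{b_2})$. Moreover,
\begin{equation}\label{mass}
\sum_{j\neq1}f_j(|\theta_j|+m^2)^2=o(vk),\qquad f_1\theta^2\sim vk.
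\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{param}(ii), $b_2=o(c_2)$, and so $D=3$. Recall that $\sum_jf_j\theta_j^2=vk$. If $v=O(k)$ along a subsequence, then $f_1=O(N^2)=O(m^2)$ there, and Lemma \ref{known} gives $k=O(m^4)$. Hence $k=o(v)$. Then $\theta=O(c_2)=O(k^2/v)=o(k)$, that is, $N\to\infty$.

Since $f_2\geq k$, we have $\theta_2^2\leq v=O(k^2/c_2)=o(k^2/m^2)=o(\theta^2)$. Thus $r-\theta_2\sim\theta$, and Lemma \ref{param}(iv) gives
\[
f_2(\theta_2+s)^2=O(vkb_2c_2/\theta^2)=o(vk).
\]
Using $f_2\geq k$ and $vc_2=O(k^2)$ in the first estimate, we get $(\theta_2+s)^2=O(b_2m^2)$. The second estimate, together with $k^2=o(vk)$ and $m^4=o(k)$, gives \eqref{mass}.
\end{proof}

Choose vectors $\hat x\in\mathbb R^{f_1}$ with Gram matrix $g=\theta E_1\preceq A+mI$. Then
\[
\sum_x\hat x\hat x^\top=\theta I,\qquad\|\hat x\|^2=\theta f_1/v\sim N.
\]
Adjacent vertices have inner product $g_1=\|\hat x\|^2\theta/k\sim1$. The matrix $H=g\circ g$ lies in the Bose--Mesner algebra, say $H=\sum_j\kappa_jE_j$, and $0\leq\kappa_j\leq\theta_j+m^2$ by Lemma \ref{tensor}. Since $\sum_jf_j\kappa_j^2=\|H\|^2\geq vkg_1^4$, we find from \eqref{mass} that $\kappa_1\sim\theta$.

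Let $P=P(g)$. By Lemma \ref{tensor} and \eqref{mass}, we have $\|P\|^2=\theta^2f_1\kappa_1^2\sim\theta^2vk$ and $\|P-\theta P(I)\|^2=\theta^2\sum_{j\neq1}f_j\kappa_j^2=o(\theta^2vk)$. Hence, if $P^\pi$ is obtained from $P$ by any permutation of the factors, then
\begin{equation}\label{sym}
\|P-P^\pi\|^2=o(\theta^2vk),\qquad\ip P{P^\pi}\sim\theta^2vk.
\end{equation}

For $u\in\mathbb R^{f_1}$ define the symmetric matrix
\[
T_u=\frac1\theta\sum_z\ip u{\hat z}\,\hat z\hat z^\top,
\]
and write $T_x$ for $T_{\hat x}$. The form $\ip{T_uw}{w'}$ is symmetric in $u,w,w'$. The function $z\mapsto\ip u{\hat z}$ lies in the $\theta$-eigenspace and has squared norm $\theta\|u\|^2$. This gives the first of the identities
\begin{equation}\label{Tnorm}
\|T_u\|^2=\frac{\kappa_1}{\theta}\|u\|^2,\qquad\sum_xT_x^2=\kappa_1I.
\end{equation}
The second follows because $\sum_x\|T_xu\|^2=\sum_x\|T_u\hat x\|^2=\theta\|T_u\|^2$.

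The next lemma exploits the vertices at distance $3$.

\begin{lem}\label{fourth}
For positive semidefinite $f_1\times f_1$ matrices $S$ we have, uniformly,
\[
\frac1\theta\sum_z\ip{S\hat z}{\hat z}^2\leq\frac{7(\tr S)^2}{N}+o(1)\|S\|^2.
\]
Consequently there is a positive $\delta=o(1)$ such that $\|T_u\|_{\rm op}\leq\delta\|u\|$ for all $u$.
\end{lem}
\begin{proof}
Put $\psi(z)=\ip{S\hat z}{\hat z}\geq0$. Then $\|E_0\psi\|^2=\theta^2(\tr S)^2/v\leq\theta(\tr S)^2/N$. For $h=E_j\psi$ we have $\|h\|^2=\ip S{\sum_zh(z)\hat z\hat z^\top}\leq\sqrt{\kappa_j}\,\|S\|\,\|h\|$. So $\|E_j\psi\|^2\leq\kappa_j\|S\|^2$, which is $o(\theta)\|S\|^2$ for $j=2,3$.

It remains to bound $\|E_1\psi\|^2$. Since $\psi\geq0$, equation \eqref{nuA} gives
\[
0\leq c_2\psi^\top A_3\psi=c_2k_3\|E_0\psi\|^2+\sum_{j=1}^3\nu(\theta_j)\|E_j\psi\|^2.
\]
By Lemma \ref{tri}, $\nu(\theta_3)<0$ and $\nu(\theta_1)\leq-b_2c_2/2$. Therefore
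\[
\|E_1\psi\|^2\leq\frac{2k_3}{b_2}\|E_0\psi\|^2+\frac{2|\nu(\theta_2)|\kappa_2}{b_2c_2}\|S\|^2.
\]
As $k_3/b_2=k_2/c_3\leq3v/k$, the first term is at most $6\theta(\tr S)^2/N$. By Lemma \ref{dense}, $|\nu(\theta_2)|=O(c_2m\sqrt{b_2})$ and $\kappa_2=O(m^2\sqrt{b_2})$. So the coefficient of $\|S\|^2$ is $O(m^3)=o(\theta)$. This proves the inequality.

Taking $S=ww^\top$ for a unit vector $w$, we get $\sum_z\ip w{\hat z}^4=o(\theta)$. The Cauchy--Schwarz inequality then gives $|\ip{T_uw}w|\leq\theta^{-1}\sqrt\theta\,\|u\|\,o(\sqrt\theta)=o(1)\|u\|$.
\end{proof}

Let $\Pi_x$ be the orthogonal projection onto the sum of the eigenspaces of $T_x$ with eigenvalue at least $1/2$. Then $\Pi_x\preceq4T_x^2$, so by \eqref{Tnorm}
\begin{equation}\label{Pi}
\tr\Pi_x=O(N),\qquad\sum_x\Pi_x\preceq4\kappa_1I.
\end{equation}

\begin{lem}\label{proj}
We have $\sum_x\|T_x-\Pi_x\|^2=o(vN)$.
\end{lem}
\begin{proof}
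By \eqref{decr}, $g_{xz}\leq g_1$ for $z\neq x$. Hence every eigenvalue of $T_x$ is at most $\lambda_*:=g_1+\|\hat x\|^4/\theta=1+o(1)$. By \eqref{Tnorm}, Lemma \ref{tensor} and \eqref{sym},
\[
\sum_x\tr T_x^2=f_1\kappa_1\sim vN,\qquad\sum_x\tr T_x^3=\theta^{-3}\ip P{P'}\sim vN.
\]
So the non-negative numbers $\lambda^2(\lambda_*-\lambda)$, taken over all eigenvalues $\lambda$ of all $T_x$, have sum $o(vN)$. For $\lambda<1/2$ we have $\lambda^2\leq3\lambda^2(\lambda_*-\lambda)$. For $\lambda\geq1/2$ we have $(1-\lambda)^2\leq8\lambda^2(\lambda_*-\lambda)+8\lambda^2(\lambda_*-1)^2$. Summing these inequalities proves the lemma.
\end{proof}

We now show that $\Pi_x\Pi_y$ is nearly idempotent and also close to a matrix $T_u$. This is incompatible with Lemma \ref{fourth}.

\begin{prop}\label{case2}
There is no exceptional sequence with $a=O(c_2)$.
\end{prop}
\begin{proof}
For families of matrices indexed by ordered pairs of vertices, write $X_{xy}\approx X'_{xy}$ if $\sum_{x,y}\|X_{xy}-X'_{xy}\|^2=o(vk)$. For all vectors $u,w,p,q$ we have
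\[
\ip{T_uT_wp}q=\theta^{-2}\ip P{w\otimes p\otimes u\otimes q},\qquad
\ip{T_{T_uw}p}q=\theta^{-2}\ip P{u\otimes w\otimes p\otimes q}.
\]
Square the difference, and sum over $u=\hat x$, $w=\hat y$ and over $p,q$ in an orthonormal basis. The result is $\theta^{-2}\|P-P^\pi\|^2$ for some $\pi$. So $T_xT_y\approx T_{T_x\hat y}$ by \eqref{sym}.

Put $Y_{xy}=\Pi_x\Pi_y$ and $Z_{xy}=T_{\Pi_x\hat y}$. By \eqref{Tnorm} and \eqref{Pi}, each of the sums
\[
\sum_{x,y}\|(T_x-\Pi_x)T_y\|^2,\qquad\sum_{x,y}\|\Pi_x(T_y-\Pi_y)\|^2,\qquad\sum_{x,y}\|T_{(T_x-\Pi_x)\hat y}\|^2
\]
is at most $4\kappa_1\sum_x\|T_x-\Pi_x\|^2$, which is $o(vk)$ by Lemma \ref{proj}. Hence
\[
Y_{xy}\approx T_xT_y\approx Z_{xy}.
\]
As $Z_{xy}$ is symmetric, $Y_{xy}^\top\approx Y_{xy}$. Multiplication by projections preserves $\approx$, and so
\[
Z_{xy}Y_{xy}\approx Y_{xy}^2=\Pi_xY_{xy}^\top\Pi_y\approx\Pi_xY_{xy}\Pi_y=Y_{xy}.
\]
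If $\|Z_{xy}\|_{\rm op}\leq1/2$, then $\|Y_{xy}\|\leq2\|Y_{xy}-Z_{xy}Y_{xy}\|$. These pairs therefore contribute $o(vk)$ to $\sum\|Y_{xy}\|^2$, and hence also to $\sum\|Z_{xy}\|^2$.

For every other pair, Lemma \ref{fourth} gives $\|\Pi_x\hat y\|\geq1/(2\delta)$, so that
\[
\|Z_{xy}\|^2\leq2\|\Pi_x\hat y\|^2\leq8\delta^2\|\Pi_x\hat y\|^4.
\]
Lemma \ref{fourth} with $S=\Pi_x$ shows that $\sum_y\|\Pi_x\hat y\|^4=O(\theta N)=O(k)$. So these pairs contribute $o(vk)$ as well, and $T_xT_y\approx Z_{xy}\approx0$. But \eqref{Tnorm} gives $\sum_{x,y}\|T_xT_y\|^2=f_1\kappa_1^2\sim vk$, a contradiction.
\end{proof}

\section{Large cliques}\label{sec:cliques}

In this section we lower the constant $\frac83$ of Proposition \ref{eightthirds}. Write $c=c_2$ and $t=k/a$.

\begin{prop}\label{one}
Fix $\varepsilon>0$. There is no sequence of non-geometric distance-regular graphs of diameter at least $3$ with $c\to\infty$, $c=o(a)$ and $a^2\geq(1+\varepsilon)ck$.
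\end{prop}
\begin{proof}
Suppose otherwise. Implied constants may depend on $\varepsilon$. By Proposition \ref{eightthirds} we have $tc<a<\frac83tc$, so $t\to\infty$ and $t=o(a)$.

\medskip
{\it Step 1: every edge lies in a clique of size $\Omega(a)$.} Let $\Lambda$ be the graph induced on the common neighbors of an edge $xy$. A vertex of $\Lambda$ has as many non-neighbors among the other vertices of $\Lambda$ as it has neighbors in $\GG_1(x)\cap\GG_2(y)$. So $\Lambda$ has at most $kc\leq a^2/(1+\varepsilon)$ ordered non-adjacent pairs, and $\Omega(a)$ of its vertices have valency $\Omega(a)$. Since $\Lambda$ has at most $a^2c=o(a^3)$ induced paths of length $2$, one of these vertices has only $o(a^2)$ non-adjacent pairs among its neighbors in $\Lambda$. Now apply Lemma \ref{clique}(ii).

Fix $\alpha>0$ such that every edge lies in a maximal clique with at least $\alpha a$ vertices, and call such maximal cliques \emph{large}. By Lemma \ref{clique}(i) and inclusion-exclusion, an edge lies in $O(1)$ large cliques. Hence a vertex lies in $O(t)$ of them. Call an edge \emph{double} if it lies in at least two large cliques, and let $\mathcal M$ be the set of large cliques containing a double edge. Since $a^2/k\to\infty$, Lemma \ref{lines} shows that $\mathcal M\neq\emptyset$.

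Fix $K\in\mathcal M$. By Lemma \ref{clique}(i), $a+1-|K|\geq\alpha a-c=\Omega(a)$. For $y\notin K$, let $\varphi(y)\leq c$ be the number of neighbors of $y$ in $K$. Then
\begin{equation}\label{phi}
\sum_y\varphi(y)\leq ak,\qquad\sum_y\varphi(y)(\varphi(y)-1)=|K|(|K|-1)(a+1-|K|)=\Omega(a^3).
\end{equation}
For a large clique $C\neq K$ put $e(C)=\sum_{w\in C\setminus K}\varphi(w)$. For $y\notin K$, the sum of $\varphi$ over the neighbors of $y$ outside $K$ is at most $\sum_{x\in K}|\GG_1(x)\cap\GG_1(y)|\leq2ac$. Therefore
\begin{equation}\label{eC}
\sum_{C\ni y}e(C)=O(tc+ac)=O(ac)\qquad(y\notin K).
\end{equation}

{\it Step 2: $K$ contains $\Omega(a^2)$ double edges.} Summing over the large cliques $C\neq K$, we get from \eqref{phi} and \eqref{eC}
\begin{align*}
\sum_Ce(C)^2&=\sum_y\varphi(y)\sum_{C\ni y}e(C)=O(a^2ck)=O(a^4),\\
\sum_C|C\cap K|\,e(C)&=\sum_y\varphi(y)\sum_{C\ni y}|C\cap K|\geq\sum_y\varphi(y)^2=\Omega(a^3).
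\end{align*}
By the Cauchy--Schwarz inequality, $\sum_C|C\cap K|^2=\Omega(a^2)$, whereas $\sum_C|C\cap K|=O(at)=o(a^2)$. The claim follows, as an edge lies in $O(1)$ large cliques.

\medskip
{\it Step 3: an upper bound.} Let $Q(K)$ be the sum of $\varphi(y)$ over all double edges $zy$ with $z\in K$ and $y\notin K$. We show that $Q(K)=o(a^3)$.

Fix $\rho>0$, and call a large clique $C\neq K$ \emph{rich} if $e(C)\geq\rho ac$. The edges $zy$ that lie in a large clique which is not rich contribute at most $a\cdot O(t)\cdot\rho ac=O(\rho a^3)$ to $Q(K)$. The edges with $\varphi(y)<\rho c$ contribute at most $\rho cak\leq\rho a^3$.

To count the remaining double edges, consider the triples $(y,C,C')$ in which $y\notin K$, $\varphi(y)\geq\rho c$, and $C,C'$ are distinct rich cliques on $y$. By \eqref{phi} and \eqref{eC}, the number of these triples is $n=O(ak/(\rho^3c))$. Attach to each triple the number $j=|C\cap C'\cap K|$. Then $\sum j(j-1)=O(a^2c)$, as we see by choosing first two vertices of $K$, then $C$ and $C'$ on them, and then $y\in C\cap C'$. So, for fixed $\rho$, the number of remaining double edges is at most
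\[
\sum j\leq n+\sqrt{n\textstyle\sum j(j-1)}=O\Bigl(\frac{ak}{\rho^3c}+\frac{ak}{\sqrt{\rho^3t}}\Bigr)=o(ak).
\]
They contribute $o(akc)=o(a^3)$. As $\rho$ was arbitrary, $Q(K)=o(a^3)$, uniformly in $K$.

\medskip
{\it Step 4: a lower bound.} For $C\in\mathcal M$ and $z\in C$, let $d_z$ be the number of double edges of $C$ on $z$. By Step 2 and convexity, $\sum_{z\in C}d_z(d_z-c)=\Omega(a^3)$. For each ordered double edge $zx$ of $C$, choose a second large clique $K$ on it. Then $K\in\mathcal M$, and there are at least $d_z-c$ vertices $y\in C\setminus K$ for which $zy$ is double. Each of them is adjacent to $x$.

We obtain quadruples $(K,z,y,x)$ in which $zy$ is a double edge leaving $K$ at $z$, and $x$ is a neighbor of $y$ in $K$. Such quadruples are exactly what $\sum_{K\in\mathcal M}Q(K)$ counts, and each arises from $O(1)$ cliques $C$. Hence $\sum_{K\in\mathcal M}Q(K)=\Omega(|\mathcal M|a^3)$, contrary to Step 3.
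\end{proof}

\section{The intersection array $\{18,12,1;1,2,18\}$}\label{sec:array}

\begin{prop}\label{array}
No distance-regular graph has intersection array $\{18,12,1;1,2,18\}$.
\end{prop}
\begin{proof}
Such a graph $\GG$ has $133$ vertices and is an antipodal $7$-cover of $K_{19}$. A local graph $\Delta$ is $5$-regular on $18$ vertices, and two non-adjacent vertices of $\Delta$ have at most one common neighbor in $\Delta$. Following \cite{BN}, we show that $\Delta=3K_6$.

Every edge of $\Delta$ lies in a unique maximal clique of $\Delta$. If the maximal cliques on a vertex have sizes $s_i+1$, then $\sum s_i=5$, and $\sum s_i(5-s_i)$ vertices of $\Delta$ are at distance $2$ from it. This number is at most $12$, so the list of clique sizes is $(6)$, $(5,2)$ or $(4,3)$. The list is constant on each component, because it is determined by any one of its entries.

Suppose that a component has list $(p,q)\in\{(5,2),(4,3)\}$, and let $K$ be a $p$-clique in it. There are $p(q-1)$ vertices outside $K$ with a neighbor in $K$. Two of them with the same neighbor lie in a maximal $q$-clique. Two with different neighbors are non-adjacent, as $\Delta$ has no induced quadrangle. So they lie in distinct $p$-cliques. The $p$-cliques of the component are disjoint, and hence $18\geq p(1+p(q-1))\geq30$, which is absurd. Thus $\Delta=3K_6$.

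Take as lines the $7$-cliques and the antipodal classes of $\GG$. Two points lie on at most one line, each line has $7$ points, and each point is on $4$ lines. A point $x$ off a line $\ell$ is collinear with at most one point of $\ell$. This is clear if $\ell$ is an antipodal class. If $\ell$ is a clique, then $x$ has at most one neighbor on it since $a_1=5$, and if $x$ is antipodal to a point of $\ell$, then it is at distance $2$ from the other points of $\ell$. As $7\cdot3\cdot6=133-7$, every point off $\ell$ is collinear with exactly one point of $\ell$. We have found a generalized quadrangle of order $(6,3)$. Its dual has order $(3,6)$, and Dixmier and Zara proved that no such quadrangle exists (see \cite[Section 6.2]{PT}).
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, then there is an exceptional sequence. It has a subsequence with $c_2=o(a)$ or a subsequence with $a=O(c_2)$. These are excluded by Propositions \ref{case1} and \ref{case2}.
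\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Part (a) is in Proposition \ref{eightthirds}. If (b) fails, then there is a sequence of non-geometric graphs with $c_2\to\infty$ and $k>(1+\varepsilon)c_2m^2$. As $c_2\leq k$, Theorem \ref{main} gives $m\to\infty$. By Lemma \ref{tri}(ii), eventually $a^2\geq(1+\varepsilon/2)c_2k>c_2^2m^2$. In particular $c_2=o(a)$, and this contradicts Proposition \ref{one}.

For sharpness we use the twisted Grassmann graphs of Van Dam and Koolen \cite{DK}. Let $W$ be a hyperplane of $\mathbb F_q^{2D+1}$. The vertices are the $(D+1)$-spaces not contained in $W$ and the $(D-1)$-spaces contained in $W$. Two vertices of equal dimension are adjacent if they meet in a hyperplane of each, and two of different dimensions are adjacent if one contains the other. With $[i]=(q^i-1)/(q-1)$, this graph is distance-regular with diameter $D$ and
\[
k=q[D][D+1],\qquad c_2=(q+1)^2,\qquad m=[D].
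\]
A Delsarte clique has $[D+2]$ vertices. Consider a clique on an edge $X\subset Y$. Its $(D-1)$-spaces lie in $Y\cap W$, so there are at most $[D]$ of them. Its $(D+1)$-spaces give pairwise intersecting $2$-spaces in the $(D+2)$-dimensional quotient by $X$, so there are at most $[D+1]$ of them. Since $[D]+[D+1]<[D+2]$, the graph is non-geometric. Finally $k>q^2m^2=(1-o(1))c_2m^2$ as $q\to\infty$. For $D=3$ we also have $k\sim m^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By \cite[Theorem 1.1]{KYLCM}, the intersection array is one of the eighteen listed or is $\{18,12,1;1,2,18\}$. (The condition $k\geq3$ only excludes the odd polygons.) The last array is ruled out by Proposition \ref{array}. Non-geometric graphs with each of the other eighteen arrays are given in that theorem and the remark following it.
\end{proof}

\end{document}
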